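\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem*{gri}{Gritsenko's Theorem}
\theoremstyle{definition}
\newtheorem*{dfn*}{Definition}
\newtheorem*{rem*}{Remark}
\newtheorem*{que*}{Question}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Aa}{\mathcal A}
\newcommand{\Bb}{\mathcal B}
\newcommand{\Ff}{\mathcal F}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Jj}{\mathcal J}
\newcommand{\Oo}{\mathcal O}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\End}{End}

\title{An obstruction to normal models of abelian surfaces in $\PP^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
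\maketitle

\begin{abstract}
Suppose that an abelian surface is birational to a normal surface in $\PP^3$ whose singular points are ordinary, semi-weighted homogeneous or Newton non-degenerate. It is shown to carry a polarization of bounded degree, whatever the degree of the model and the multiplicities of its points. The very general abelian surface of type $(1,\delta)$ has no such model if $\delta>180$ or if $\delta\geq13$ is prime. The proof shows that the surface is a fibre, of multiplicity at most five, of a pencil of abelian surfaces.
\end{abstract}

\section*{Introduction}

A general projection maps a smooth projective surface birationally onto a surface in $\PP^3$, which as a rule is singular along a curve. A birational model in $\PP^3$ with only finitely many singular points is called a normal model. Nakamura and Umezu prove in \cite{NU} that an abelian surface has no normal model of degree at most $5$. The existence of such a model in some higher degree remained open until Chen, Lazarsfeld and Moretti \cite{CLM} found examples: the squares of the elliptic curves with $j=0$ and $j=1728$, and a one-parameter family of Jacobians. They also draw attention to the problem of finding obstructions to normal models. For abelian surfaces it reads as follows.

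\begin{que*}
Does every abelian surface have a normal model in $\PP^3$?
\end{que*}

We shall see that the answer is negative when the singular points are taken from the usual classes of isolated singularities. No bound is put on their number, on their multiplicities or on the degree of the model. The obstruction is a statement on surfaces in rationally connected threefolds.

\begin{thm*}[\ref{th:main}]
There is a constant $\delta_0$ with the following property. Let $Y$ be a smooth projective rationally connected threefold and let $S\subset Y$ be a smooth surface birational to an abelian surface $A$. If the Gysin map $H^1(S,\QQ)\to H^3(Y,\QQ)$ is zero, then $A$ has an ample line bundle $L$ with $\chi(L)\leq\delta_0$.

If $\delta>180$, or if $\delta\geq13$ is prime, then no such pair $(Y,S)$ exists for the very general abelian surface of type $(1,\delta)$.
\end{thm*}

The hypothesis holds whenever $b_3(Y)=0$. Taking for $Y$ a suitable embedded resolution, we obtain:

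\begin{cor*}[\ref{c:normal}]
Let $A$ be a very general abelian surface of type $(1,\delta)$, with $\delta$ as above, or any abelian surface with no ample $L$ such that $\chi(L)\leq\delta_0$. Then $A$ has no normal model in $\PP^3$ each of whose singular points is of one of these kinds: a point with only rational exceptional curves, an ordinary multiple point, a superisolated point, a semi-weighted homogeneous point, a convenient Newton non-degenerate point.
\end{cor*}

Three lines of earlier work bear on these statements. The first concerns normal models themselves. Besides \cite{NU} and \cite{CLM} there is the recent preprint \cite{SW}, where surfaces without normal models are obtained from the study of pencils of small degree on smooth plane curves. Our obstruction is of a different nature and does not involve plane sections. To our knowledge, no abelian surface had been excluded in all degrees, even for models with only ordinary multiple points.

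The second concerns abelian varieties as divisors. Sommese shows in \cite{So} that in dimension at least $2$ they are never ample divisors on a manifold. In a Calabi--Yau threefold an abelian surface has trivial normal bundle and is a fibre of a pencil; see Oguiso \cite{Og} for the use of abundance to produce such fibrations. We use abundance in the same way, but the surface is not minimal and its normal bundle has to be controlled first.

The third concerns families of abelian varieties. Gritsenko \cite{Gr} constructs canonical forms on all but twenty of the moduli spaces of polarized abelian surfaces, and our explicit values of $\delta$ come from his list. The constant $\delta_0$ is obtained by the boundedness argument of Faltings \cite{Fa}, together with Zarhin's trick \cite{Za}. A similar use of that trick for abelian fibrations is made in \cite{EFGMS}.

The argument starts from the observation that the vanishing of the Gysin map makes the normal bundle of $S$ numerically trivial, up to curves that are contracted on $A$. This bounds the adjoint systems of $S$:
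\[
  1\leq h^0(Y,k(K_Y+S))\leq k\qquad\text{for every }k\geq1.
\]
On a minimal model of the pair $(Y,S)$, a multiple $mS$ then becomes a fibre of a pencil of abelian surfaces. Next, the two $1$-forms of $A$ are lifted to logarithmic $2$-forms on the threefold. Comparing their product with the unique adjoint form gives $m\leq5$. Finally, the pencil is either isotrivial or a rational curve of small degree in a moduli space, and the polarization is bounded in both cases.

\begin{rem*}
We do not settle the Question for arbitrary isolated singularities. A multiple curve of positive genus may be infinitely near to an isolated singular point, and the Gysin map may then be non-zero. What we prove without any hypothesis on the singularities is Corollary \ref{c:centres}: for $A$ as above, every model in $\PP^3$ has a multiple curve, proper or infinitely near, that maps non-trivially to $A$.
\end{rem*}

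Section \ref{s:prelim} collects the facts we need on minimal models and on families of abelian surfaces. The theorem is proved in Section \ref{s:main}. Its hypothesis is checked for isolated singularities in Section \ref{s:isolated}, and Section \ref{s:appl} contains examples and further consequences.

\medskip
\noindent\emph{Notation and conventions.}
The ground field is $\CC$, and $\equiv$ denotes numerical equivalence. A property holds for the very general member of a family if it holds outside a countable union of proper subvarieties. We shall often use that a smooth projective rationally connected variety has no non-zero holomorphic $p$-forms for $p>0$ and no non-zero pluricanonical forms.

\section{Preliminaries}\label{s:prelim}

\subsection{Minimal models of threefold pairs}\label{ss:mmp}

Let $Y$ be a smooth projective threefold and let $S\subset Y$ be a smooth irreducible surface. Assume that $S$ is not uniruled and that $h^0(Y,K_Y+S)>0$. Discrepancies are denoted by $a(E;Y,S)$, as in \cite{KM}. Since the pair is smooth, $a(E;Y,S)\geq0$ for every prime divisor $E\neq S$ over $Y$.

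The log minimal model program \cite{Ko} and the log abundance theorem \cite{KMM} for threefolds provide a composition of divisorial contractions and flips $f:Y\dashrightarrow Y'$. The contracted divisors are uniruled \cite{Ka}, so $S$ has a strict transform $S'$. The following properties hold.
\begin{itemize}
\item[(M1)] $Y'$ is projective and $\QQ$-factorial, and $(Y',S')$ is purely log terminal. In particular $Y'$ has rational singularities and $S'$ is normal (\cite{KM}, 5.22 and 5.51).
\item[(M2)] $K_{Y'}+S'$ is semiample, and its sufficiently divisible multiples have the same sections as those of $K_Y+S$.
\item[(M3)] $a(E;Y,S)\leq a(E;Y',S')$ for every $E$. If equality holds, then $f^{-1}$ is an isomorphism at the generic point of the centre of $E$ on $Y'$ (\cite{KM}, 3.38).
\end{itemize}

\begin{lem}\label{l:mmp}
Let $U'\subset Y'$ be the largest open set on which $f^{-1}$ is an open embedding. Then $S'\setminus U'$ is finite. If $S'$ is smooth, then $Y'$ is smooth along $S'$.
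\end{lem}

\begin{proof}
Let $B\subset S'$ be an irreducible curve. The local ring of $Y'$ along $B$ is normal of dimension $2$. If it is regular, the blowing-up of $B$ gives a divisor $E$ with $a(E;Y',S')=1-\operatorname{mult}_BS'\leq0$. If it is not, every exceptional divisor $E$ of its minimal resolution has $a(E;Y',S')\leq0$. In both cases equality holds in (M3), so $B$ meets $U'$. This proves the first assertion.

Assume that $S'$ is smooth. Let $y\in S'$ and let $r$ be the least positive integer such that $rS'$ is Cartier at $y$. The associated cyclic covering of the germ $(Y',y)$ has degree $r$ and a single point above $y$. It is \'etale outside $y$ by the first assertion. The pulled back pair is purely log terminal (\cite{KM}, 5.20), so the preimage of $S'$ is normal. After removing the point above $y$, this preimage is a connected \'etale covering of degree $r$ of a punctured ball in $\CC^2$. Hence $r=1$. A variety is smooth along a smooth Cartier divisor, and the lemma follows.
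\end{proof}

\subsection{Families of abelian surfaces}

Consider a smooth projective family of abelian surfaces $F_t$ over a punctured disc with coordinate $t$; no section is required. The polarization defines the Hodge metric on the bundle $H^{1,0}$. The induced metric on $\bigwedge^2H^{1,0}=H^{2,0}$ is a constant multiple of $\int_{F_t}\psi\wedge\bar\psi$. The disc will be shrunk when necessary.

\begin{lem}\label{l:frame}
There are a holomorphic frame $e_1,e_2$ of $H^{1,0}$, rational numbers $b_1,b_2\in(0,1]$ and constants $c,C>0$ such that
\begin{equation}\label{eq:frame}
  c\sum_j|f_j|^2|t|^{2b_j}\leq\|f_1e_1+f_2e_2\|^2
  \leq C\,\bigl|\log|t|\bigr|\sum_j|f_j|^2|t|^{2b_j}.
\end{equation}
Moreover $b_1+b_2\geq1/3$.
\end{lem}

\begin{proof}
The monodromy $T$ on $H^1(F_t,\ZZ)$ becomes unipotent after a base change $t=u^e$. By the nilpotent orbit theorem \cite{Sc}, $H^{1,0}$ then extends to a subbundle $\Ff$ of the canonical extension $\Hh$ of $H^1$. In a suitable frame of $\Ff$, the Gram matrix of the Hodge metric is the imaginary part of a period matrix $\frac{1}{2\pi i}M\log u+\tau(u)$, with $M$ constant and $\tau$ holomorphic at $0$. This Gram matrix grows at most logarithmically. It is harmonic and positive definite, so it is bounded below near $u=0$ by the minimum principle.

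The group of $e$-th roots of unity acts on $\Hh$ and $\Ff$, and a generator acts on the fibre $\Hh_0$ with the eigenvalues of $T$. Choose a frame $s_1,s_2$ of $\Ff$ formed by eigensections, and $n_j\in\{1,\ldots,e\}$ such that $e_j=u^{n_j}s_j$ is invariant. Then (\ref{eq:frame}) holds with $b_j=n_j/e$.

Since $\Ff_0$ is Lagrangian, the four eigenvalues of $T$ are $\exp(\pm2\pi ib_1)$ and $\exp(\pm2\pi ib_2)$. They have degree at most $4$ over $\QQ$, so their orders belong to $\{1,\ldots,6,8,10,12\}$. If $b_1,b_2\geq1/6$ we are done. If, say, $b_1<1/6$, then $b_1$ is $1/8$, $1/10$ or $1/12$, and the eigenvalues are the four primitive roots of unity of that order. Then $b_2$ is at least $3/8$, $3/10$ or $5/12$ respectively, and $b_1+b_2\geq2/5$.
\end{proof}

\begin{lem}\label{l:wedge}
Let $\alpha_1,\alpha_2$ be holomorphic sections of $H^{1,0}$ whose norms are square integrable for the Lebesgue measure of the disc. Then, for every $\epsilon>0$,
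\[
  \|\alpha_1\wedge\alpha_2\|=O(|t|^{-5/3-\epsilon}).
\]
\end{lem}

\begin{proof}
If $f_1e_1+f_2e_2$ is square integrable, the first inequality in (\ref{eq:frame}) shows that $f_j$ is meromorphic and that $\ord f_j+b_j>-1$. As $b_j\leq1$, we get $\ord f_j\geq-1$. So $\alpha_1\wedge\alpha_2=g\,e_1\wedge e_2$ with $\ord g\geq-2$. The second inequality and $b_1+b_2\geq1/3$ give the estimate.
\end{proof}

Let now $\varphi:Z\to\PP^1$ be a fibration of a smooth projective rationally connected threefold, and let $F$ be a smooth fibre. By the global invariant cycle theorem (\cite{De}, 4.1.1), the monodromy invariant part of $H^2(F,\QQ)$ is the image of $H^2(Z,\QQ)$. Since $H^{2,0}(Z)=0$,
\begin{equation}\label{eq:inv}
  \text{every monodromy invariant class in $H^2(F,\CC)$ has type $(1,1)$.}
\end{equation}

We denote by $\Aa_{1,\delta}$ the coarse moduli space of abelian surfaces with a polarization of type $(1,\delta)$. The following is proved in \cite{Gr}.

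\begin{gri}
If $\delta\geq13$ and $\delta\notin\{14,15,16,18,20,24,30,36\}$, then a smooth projective model of $\Aa_{1,\delta}$ has a non-zero holomorphic $3$-form.
\end{gri}

For these $\delta$ the moduli space is not uniruled, so no rational curve passes through its very general point.

\section{Abelian surfaces in rationally connected threefolds}\label{s:main}

\begin{thm}\label{th:main}
Consider the abelian surfaces $A$ that satisfy the following condition.
\begin{itemize}
\item[$(\ast)$] $A$ is birational to a smooth surface $S$ in a smooth projective rationally connected threefold $Y$, and the Gysin map $H^1(S,\QQ)\to H^3(Y,\QQ)$ is zero.
\end{itemize}

{\rm i)} There is a constant $\delta_0$ such that each of them has an ample line bundle $L$ with $\chi(L)\leq\delta_0$.

{\rm ii)} If $\delta>180$, or if $\delta\geq13$ is prime, then the very general abelian surface of type $(1,\delta)$ does not satisfy $(\ast)$.
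\end{thm}

We proceed in four steps. We estimate the adjoint systems of $S$, turn a multiple of $S$ into a fibre, bound its multiplicity, and study the resulting family over $\PP^1$. Throughout, $(Y,S)$ is as in $(\ast)$. We write $i:S\to Y$ for the inclusion, $\sigma:S\to A$ for the birational morphism, and $N$ for the divisor class $S|_S$.

\begin{lem}\label{l:adjoint}
We have $\sigma_*N\equiv0$, and $1\leq h^0(Y,k(K_Y+S))\leq k$ for every $k\geq1$.
\end{lem}

\begin{proof}
For $\alpha\in H^1(A,\QQ)$, the self-intersection formula gives
\[
  c_1(N)\cup\sigma^*\alpha=i^*i_*\sigma^*\alpha=0.
\]
So $\sigma_*N$ is orthogonal to all products $\alpha\cup\beta$ of classes of degree $1$. These span $H^2(A,\QQ)$, whence the first assertion.

Since $h^0(K_Y)=h^1(K_Y)=0$, the adjunction sequence gives $h^0(K_Y+S)=h^0(K_S)=1$, and the lower bound follows. For $1\leq j\leq k$, restriction to $S$ gives
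\[
  h^0(kK_Y+jS)\leq h^0(kK_Y+(j-1)S)+h^0(S,kK_S-(k-j)N).
\]
An effective divisor in $|kK_S-(k-j)N|$ has numerically trivial image on $A$. It is therefore $\sigma$-exceptional and does not move, so the last term is at most $1$. We sum over $j$ and use $h^0(kK_Y)=0$.
\end{proof}

\begin{pro}\label{p:pencil}
There are a smooth projective threefold $Z$ birational to $Y$ and a morphism $\varphi:Z\to\PP^1$ with connected fibres such that:
\begin{enumerate}
\item the strict transform $S'$ of $S$ is isomorphic to $A$, and $\varphi^*(\infty)=mS'$ for some $m\geq1$;
\item the smooth fibres of $\varphi$ are abelian surfaces;
\item after a base change of degree $m$ totally ramified at $\infty$, followed by normalization, the family is smooth near $\infty$, and its central fibre $A'$ is a connected \'etale covering of $A$ of degree $m$.
\end{enumerate}
\end{pro}

\begin{proof}
Let $(Y',S')$ be the minimal model of \S\ref{ss:mmp}, and let $U'$ be as in Lemma \ref{l:mmp}.

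\smallskip
\emph{Step 1. The surface $S'$ is isomorphic to $A$.}
Choose a resolution $W\to Y'$ which is an isomorphism over $U'$ and on which the strict transform $S_W$ of $S'$ is smooth. We have birational morphisms $q:S_W\to S'$ and $\rho:S_W\to A$. Let $P=(K_{Y'}+S')|_{S'}$, a nef class. By (M3) the exceptional divisors of $W$ have non-negative discrepancies, so adjunction gives
\[
  K_{S_W}\equiv q^*P+R,
\]
where $R$ is effective and lies over the finite set $S'\setminus U'$.

If $h$ is ample on $A$, then $K_{S_W}\cdot\rho^*h=0$, hence $q^*P\cdot\rho^*h=0$. As $q^*P$ is nef, the Hodge index theorem yields $P\equiv0$. It follows that $K_{S_W}\cdot q^*h'=0$ for $h'$ ample on $S'$. The effective canonical divisor of $S_W$ is supported on the whole exceptional locus of $\rho$, so $q$ contracts this locus. Thus $q$ factors through a birational morphism $A\to S'$. This morphism is finite, because $A$ has no curve of negative self-intersection. It is an isomorphism, because $S'$ is normal.

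By Lemma \ref{l:mmp}, $Y'$ is smooth along $S'$, and the normal bundle of $S'$ agrees with $N$ outside a finite subset of $A$. Hence
\begin{equation}\label{eq:normal}
  S'|_{S'}=\sigma_*N\equiv0.
\end{equation}

\emph{Step 2. The fibration.}
By (M2), a multiple of $K_{Y'}+S'$ defines a morphism $\varphi':Y'\to T$ with connected fibres onto a normal variety. By Lemma \ref{l:adjoint}, $\dim T\leq1$.

Suppose that $T$ is a point. The effective divisor in $|K_Y+S|$ then has numerically trivial, hence zero, image on $Y'$. So $\omega_{Y'}\simeq\Oo_{Y'}(-S')$, and we have an exact sequence
\[
  H^1(Y',\Oo_{Y'})\longrightarrow H^1(A,\Oo_A)\longrightarrow H^2(Y',\omega_{Y'}).
\]
The singularities of $Y'$ are rational, so the outer terms are dual to each other and vanish. This is absurd. Hence $T$ is a curve, and $T\simeq\PP^1$ since $Y$ is rationally connected.

Since $P\equiv0$, the surface $S'$ lies in a fibre, which we place over $\infty$. Write this fibre as $mS'+D$, where $S'$ is not a component of $D$. By (\ref{eq:normal}) the effective divisor $D|_{S'}$ is numerically trivial, so $D$ does not meet $S'$. The fibre is connected, so $D=0$. Let $Z\to Y'$ be a resolution that is an isomorphism over the smooth locus, and let $\varphi$ be the induced morphism.

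\smallskip
\emph{Step 3. The other fibres.}
Let $z$ be a coordinate on a small disc $\Delta$ around $\infty$. Near each point of $S'$ we can write $z=x^m$, where $x$ is an equation of $S'$. The normalized base change by $z=u^m$ is therefore \'etale of degree $m$ over $\varphi^{-1}(\Delta)$, and it is smooth and proper over the $u$-disc. Its general fibre is connected, hence so is its central fibre $A'$. Thus $A'$ is an abelian surface. The smooth fibres of $\varphi$ are projective surfaces deformation equivalent to $A'$, so they are abelian too.
\end{proof}

From now on we work on $Z$ and write $S$ for $S'$. Let $t$ be the affine coordinate on $\PP^1$, let $F_t=\varphi^*(t)$, and let $U\subset\CC$ be the set of regular values of $\varphi$. Fix a basis $\omega_1,\omega_2$ of $H^0(S,\Omega^1_S)$. As in Lemma \ref{l:adjoint}, there is a unique form $\Omega_0\in H^0(Z,K_Z+S)$ with residue $\omega_1\wedge\omega_2$. Over $U$ we write
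\[
  \Omega_0=dt\wedge\psi,
\]
where $\psi$ is a section of $H^{2,0}$. Near a point of $S$ we have $t=x^{-m}$ and $dt=-mt\,dx/x$. Hence $t\psi$ extends to a nowhere vanishing relative $2$-form on the smooth family of Proposition \ref{p:pencil}.3. In particular
\begin{equation}\label{eq:infty}
  \|t\psi\|\ \text{ has a finite non-zero limit as }t\to\infty.
\end{equation}

\begin{pro}\label{p:five}
The multiplicity $m$ is at most $5$.
\end{pro}

\begin{proof}
\emph{Step 1. Lifting the $1$-forms.}
The Gysin image $\gamma_j\in H^{2,1}(Z)$ of $\omega_j$ is primitive, because $H^5(Z,\CC)=0$. By (\ref{eq:normal}),
\[
  \int_Z\gamma_j\wedge\bar\gamma_j=\int_Sc_1(S|_S)\wedge\omega_j\wedge\bar\omega_j=0.
\]
The Hodge--Riemann relations give $\gamma_j=0$. Up to a constant, the Gysin map is the coboundary of the residue sequence
\[
  0\longrightarrow\Omega^2_Z\longrightarrow\Omega^2_Z(\log S)\longrightarrow\Omega^1_S\longrightarrow0.
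\]
So there are forms $\Omega_1,\Omega_2\in H^0(Z,\Omega^2_Z(\log S))$ with residues $\omega_1,\omega_2$. They are closed (\cite{De}, 3.2.14). Their restrictions to the smooth fibres are thus monodromy invariant classes of type $(2,0)$, and they vanish by (\ref{eq:inv}). Over $U$ we can therefore write
\[
  \Omega_j=dt\wedge\alpha_j,\qquad \alpha_1\wedge\alpha_2=r\,\psi,
\]
where $\alpha_1,\alpha_2$ are algebraic sections of $H^{1,0}$ and $r$ is a rational function of $t$.

Take coordinates $(x,y_1,y_2)$ at a point of $S$ with $t=x^{-m}$. The form $\Omega_j$ has no term in $dy_1\wedge dy_2$, so $\Omega_j=\frac{dx}{x}\wedge a_j$, where $a_j$ is a holomorphic combination of $dy_1,dy_2$ that restricts to $\omega_j$ on $S$. Likewise $\Omega_0=\frac{dx}{x}\wedge a_0$, where $a_0$ is a holomorphic multiple of $dy_1\wedge dy_2$ that restricts to $\omega_1\wedge\omega_2$. Hence
\[
  \alpha_j=-\frac{a_j}{mt},\qquad\psi=-\frac{a_0}{mt},\qquad
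  r=-\frac{1}{mt}\cdot\frac{a_1\wedge a_2}{a_0}.
\]
So $r$ has a simple zero at $\infty$, and it must have a pole somewhere in $\CC$. After translating $t$ we may assume that this pole is at $t=0$.

\smallskip
\emph{Step 2. The zeros of $\Omega_0$ along $F_0$.}
Let $G$ be a component of $F_0$, of multiplicity $n$, and let $k=\ord_G\Omega_0$. We claim that
\begin{equation}\label{eq:two}
  k\geq1\qquad\text{and}\qquad k+1\geq\frac n3.
\end{equation}

At a general point of $G$ choose coordinates with $t=x^n$. There $\Omega_j$ is holomorphic and vanishes on the fibres, so $\Omega_j=dx\wedge a_j$ with $a_j$ holomorphic. Then $\alpha_j=a_j/(nx^{n-1})$, and
\[
  r\,\Omega_0=dt\wedge\alpha_1\wedge\alpha_2=\frac1n\,x^{1-n}\,dx\wedge a_1\wedge a_2.
\]
Since $\ord_Gr\leq-n$, we get $k\geq1$.

For the second inequality, let $\Delta$ be a small disc around $0$ and let $\kappa$ be a K\"ahler form representing an ample class on $Z$. The integral of $\Omega_j\wedge\bar\Omega_j\wedge\kappa$ over $\varphi^{-1}(\Delta)$ is finite, so $\|\alpha_j\|$ is square integrable on $\Delta$. Lemma \ref{l:wedge} and the pole of $r$ give
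\[
  \|\psi\|=|r|^{-1}\,\|\alpha_1\wedge\alpha_2\|=O(|t|^{-2/3-\epsilon}).
\]
By Fubini's theorem, $|t|^{-2c}\,\Omega_0\wedge\bar\Omega_0$ is integrable on $\varphi^{-1}(\Delta)$ for every $c<1/3$. At a general point of $G$ this means that $k-cn>-1$. Letting $c$ tend to $1/3$ proves (\ref{eq:two}).

\smallskip
\emph{Step 3. Conclusion.}
By (\ref{eq:two}) we have $2k\geq k+1\geq n/3$ for every component of $F_0$. The only pole of $\Omega_0$ is the simple pole along $S$. Hence
\[
  \operatorname{div}\Omega_0\ \geq\ \frac16F_0-\frac1mF_\infty.
\]
If $m\geq6$, a positive multiple of $K_Z$ is linearly equivalent to an effective divisor. This is impossible, since $Z$ is rationally connected.
\end{proof}

One more property of $\psi$ is needed for part i) of the theorem.

\begin{lem}\label{l:below}
Near every point $s\in\CC$, the norm $\|\psi\|$ is bounded below by a positive constant.
\end{lem}

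\begin{proof}
Apply Lemma \ref{l:frame} at $s$ and write $\psi=g\,e_1\wedge e_2$. Since $\Omega_0$ is holomorphic near $F_s$, the norm of $\psi$ is square integrable, so $g$ is meromorphic. With $\beta=\ord_sg+b_1+b_2$, the inequalities (\ref{eq:frame}) give
\[
  c\,|t-s|^\beta\leq\|\psi\|\leq C\,\bigl|\log|t-s|\bigr|\,|t-s|^\beta.
\]
Suppose that $\beta>0$. Then the form $\Omega_0/(t-s)$ is square integrable, hence holomorphic, near $F_s$. Its order along $S$ is $m-1\geq0$. It is thus a non-zero holomorphic $3$-form on $Z$, which is impossible. So $\beta\leq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
We begin with ii). Let $(A,L)$ be very general in $\Aa_{1,\delta}$. Then $\End A=\ZZ$, and $L$ generates the N\'eron--Severi group. Let $p:A'\to A$ be any connected \'etale covering of degree $m\leq5$. The N\'eron--Severi group of $A'$ is generated by an ample class $L'$, of some type $(1,\delta')$, and $p^*L\equiv aL'$ for a positive integer $a$. From $mL\equiv a\,p_*L'$ we see that $a$ divides $m$. Comparing self-intersections gives
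\[
  \delta'=\frac{m\delta}{a^2}\geq\frac\delta5.
\]
If $\delta>180$, then $\delta'>36$. If $\delta\geq13$ is prime, then $\delta$ divides $\delta'$. In both cases Gritsenko's Theorem applies to $\delta'$. The pairs $(A',L')$ are obtained from $(A,L)$ through finitely many finite correspondences between moduli spaces. Since $(A,L)$ is very general, none of them lies on a rational curve of its moduli space.

Suppose that $A$ satisfies $(\ast)$, and let $\varphi$ and $A'$ be as in Proposition \ref{p:pencil}. By Proposition \ref{p:five}, $A'$ is one of the coverings just considered. An ample class on $Z$ induces a multiple of $L'$ on $A'$, so its primitive part on the smooth fibres has type $(1,\delta')$. We get a morphism $U\to\Aa_{1,\delta'}$ that extends to $\infty$ with value $(A',L')$. It must be constant. The period map is then locally constant, and the monodromy acts on $H^1$ by automorphisms of $A'$ as an abelian variety, that is, by $\pm1$. It acts trivially on $H^2=\bigwedge^2H^1$, contradicting (\ref{eq:inv}). This proves ii).

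\medskip
For i), let $A$ satisfy $(\ast)$. Put $V=H^1(F,\ZZ)$ for a smooth fibre $F$ of $\varphi$, and let $\Gamma\subset GL(V)$ be the monodromy group.

\smallskip
\emph{Claim.} There is a subgroup $\Gamma'\subset\Gamma$ of finite index with two properties. The $\Gamma'$-invariant classes of $\bigwedge^2V$ have type $(1,1)$ on all smooth fibres. The pair $(V,\Gamma')$ belongs, up to isomorphism, to a finite list that does not depend on $(Y,S)$.

\smallskip
Assume the Claim. The lattice $(\bigwedge^2V)^{\Gamma'}$ contains a class of positive square, namely the polarization. The least positive square in this lattice depends only on $(V,\Gamma')$ and on the orientation of $V$, so it is bounded by an absolute constant. Take a class that realizes it, and transport it to the central fibre $A'$ of the smooth family in Proposition \ref{p:pencil}.3. By continuity it has type $(1,1)$ there. Up to sign it is an ample class $L'$ on $A'$, with $\chi(L')$ bounded. If $p:A'\to A$ is the covering, then $p^*p_*L'\equiv mL'$. So $p_*L'$ is ample and $\chi(p_*L')=m\chi(L')\leq5\chi(L')$, which proves i).

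It remains to prove the Claim. If the period map is locally constant, then $\Gamma$ is finite. There are finitely many conjugacy classes of finite subgroups in $GL_4(\ZZ)$, and by (\ref{eq:inv}) we may take $\Gamma'=\Gamma$.

Assume that the period map is not locally constant. For any $\Gamma'$ of finite index, the invariant classes form a constant Hodge substructure of $H^2$, by the theorem of the fixed part (\cite{De}, 4.1.2). If it contained $H^{2,0}$, this line would be flat. Then
\[
  H^{1,0}=\{\alpha\in H^1:\alpha\wedge H^{2,0}=0\}
\]
would be flat too, which is not the case. So the first property holds for every $\Gamma'$ of finite index.

Let $\Jj\to U$ be the relative Albanese scheme. By Zarhin's trick \cite{Za}, the abelian scheme $\Bb=(\Jj\times_U\Jj^\vee)^4$ has a principal polarization. Its Hodge line bundle is isomorphic to $(H^{2,0})^{\otimes8}$, isometrically up to a constant factor. Fix once and for all Siegel modular forms $f_0,\ldots,f_\ell$ of genus $16$ and of the same weight $w$ that embed the Satake compactification of the moduli space $\Aa_{16}$ in $\PP^\ell$. Write
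\[
  f_j(\Bb_t)=u_j(t)\,\psi^{\otimes8w}.
\]
Near any point of $\PP^1$, after a base change that makes the monodromy unipotent, $f_j(\Bb_t)$ extends to a section of the $w$-th power of the extended Hodge line bundle (\cite{FC}, Chapter V). So its norm grows at most like a power of the logarithm. By Lemma \ref{l:below}, $u_j$ extends to an entire function. By (\ref{eq:infty}), it is a polynomial of degree at most $8w$. Hence the moduli map $U\to\Aa_{16}\subset\PP^\ell$, which is not constant, has degree at most $8w$.

Choose a connected \'etale covering $U_1\to U$, of degree at most $|Sp_{32}(\ZZ/3)|$, over which $\Bb$ has a level $3$ structure. We take for $\Gamma'$ the image of $\pi_1(U_1)$ in $GL(V)$. Let $C$ be the closure of the image of $U_1$ in the fine moduli space $\Aa_{16}[3]$, and let $\widetilde C$ be its normalization. The degree of $C$ in the Satake compactification of $\Aa_{16}[3]$ and the degree of $U_1\to\widetilde C$ are bounded by absolute constants.

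Curves of bounded degree form finitely many algebraic families. After stratifying these families, the curves $\widetilde C$ vary in a topologically locally trivial way. So the image of $\pi_1(\widetilde C)$ in $Sp_{32}(\ZZ)$ falls into finitely many conjugacy classes. The image $\Pi$ of $\pi_1(U_1)$ has bounded index in this finitely generated group. Hence $\Pi$ also falls into finitely many conjugacy classes.

Let $\Lambda\subset\End(\ZZ^{32})$ be the ring generated by $\Pi$. The algebra $\Lambda\otimes\QQ$ is semisimple (\cite{De}, 4.2.6). As a representation of $\pi_1(U_1)$ we have $\ZZ^{32}=V^4\oplus(V^\vee)^4$. So $V$ is a $\Lambda$-lattice of rank $4$, and $\Gamma'$ is the image of $\Pi$ in $GL(V)$. By the Jordan--Zassenhaus theorem (\cite{Re}, 26.4), an order in a semisimple $\QQ$-algebra has only finitely many lattices of a given rank up to isomorphism. This proves the Claim, and with it the theorem.
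\end{proof}

\section{The case of isolated singularities}\label{s:isolated}

To apply Theorem \ref{th:main} to a singular surface, we need an embedded resolution that creates no cohomology in degree $3$. We construct one for the following points.

\begin{dfn*}
An isolated singular point of a surface in a smooth threefold is \emph{admissible} if it is of one of the types below.
\begin{itemize}
\item[a)] All exceptional curves of a resolution are rational.
\item[b)] The strict transform becomes smooth after finitely many blowing-ups of the threefold at points. Ordinary multiple points and superisolated points are of this type.
\item[c)] In some analytic coordinates the equation is semi-weighted homogeneous: its initial part $f_0$, for some positive integral weights, has an isolated critical point.
\item[d)] In some analytic coordinates the equation is convenient and non-degenerate with respect to its Newton polyhedron.
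\end{itemize}
\end{dfn*}

\begin{cor}\label{c:normal}
Let $X$ be $\PP^3$, or any smooth projective rationally connected threefold with $b_3(X)=0$. Let $S_0\subset X$ be a normal surface with admissible singular points, birational to an abelian surface $A$. Then $A$ satisfies $(\ast)$. In particular $A$ has an ample line bundle $L$ with $\chi(L)\leq\delta_0$. If $\delta>180$ or $\delta\geq13$ is prime, the very general abelian surface of type $(1,\delta)$ is not birational to such an $S_0$.
\end{cor}

We use embedded resolution in the following form \cite{Hi}: a surface in a smooth threefold is made smooth by a sequence of blowing-ups whose centres are smooth and lie in the singular loci of the successive strict transforms. If $Y\to X$ is such a sequence and $C_1,\ldots,C_s$ are its one-dimensional centres, then there is an isomorphism of Hodge structures
\begin{equation}\label{eq:h3}
  H^3(Y,\QQ)\simeq H^3(X,\QQ)\oplus\bigoplus_jH^1(C_j,\QQ)(-1).
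\end{equation}
Each $C_j$ is the image of a curve on the final strict transform.

\begin{proof}[Proof of Corollary \ref{c:normal}]
We first modify $X$ over the points of types b), c) and d).

At a point of type b) we perform the point blowing-ups of the definition. At a point of type d) we perform the toric modification attached to a regular projective subdivision of the dual Newton fan. As the equation is convenient, this can be chosen to be an isomorphism outside the point. By non-degeneracy, the strict transform is smooth along the exceptional locus \cite{Ok}.

At a point of type c) we may assume that the weights $w_1,w_2,w_3$ have no common factor, and we perform the weighted blowing-up. In its first chart $\CC^3/\mu_{w_1}$, the strict transform is the quotient of a surface
\[
  f_0(1,y,z)+x\,g(x,y,z)=0.
\]
This surface is smooth along $x=0$, by Euler's formula and because the critical point of $f_0$ is isolated. The other charts are similar. So, near the exceptional divisor, the strict transform is normal with cyclic quotient singularities. Both it and the threefold are smooth there outside the three coordinate lines of $\PP(w_1,w_2,w_3)$. We then take a projective toric resolution of the threefold that is an isomorphism over its smooth locus.

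Each of these modifications is the blowing-up of an ideal of finite colength. Together they give a smooth projective threefold $X_1\to X$, whose exceptional divisors $E_j$ are smooth rational surfaces. The complement of $E=\bigcup E_j$ is $X$ with finitely many points removed, so $H^3(X_1\setminus E,\QQ)=0$. The sequence
\[
  \bigoplus_jH^1(E_j,\QQ)\longrightarrow H^3(X_1,\QQ)\longrightarrow H^3(X_1\setminus E,\QQ)
\]
is exact (\cite{De}, 8.2.8), hence $b_3(X_1)=0$.

Now let $Y\to X_1$ be an embedded resolution of the strict transform of $S_0$, with final strict transform $S$. A one-dimensional centre $C$ lies over a point of type a) or c), and it is the image of a curve $B\subset S$. In case a), $B$ is rational by hypothesis. In case c), $B$ lies over one of the three coordinate lines. Either it is birational to that line, or it is contracted to a smooth point or a quotient singularity of the surface. Again $B$ is rational. So every $C$ is rational, and $b_3(Y)=0$ by (\ref{eq:h3}). Thus $(Y,S)$ is as in $(\ast)$, and Theorem \ref{th:main} applies.
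\end{proof}

\section{Examples and applications}\label{s:appl}

\subsection*{The first example of Chen, Lazarsfeld and Moretti}

Let $E$ be the elliptic curve with $j=0$. By \cite{CLM}, the surface $E\times E$ is birational to the triple plane
\[
  T^3=G(x,y,z),\qquad G=(x^3-y^3)(y^3-z^3)(z^3-x^3).
\]
It lies in the projective completion $X$ of the total space of $\Oo_{\PP^2}(3)$. Its singularities are twelve ordinary triple points, one over each triple point of the nine lines $G=0$. Let $Y$ be the blowing-up of $X$ at these points. Then $b_3(Y)=0$, so $E\times E$ satisfies $(\ast)$.

If $\xi$ is the class of the section $T=0$ and the $E_j$ are the exceptional divisors, then
\[
  K_Y=-2\xi+2\sum E_j,\qquad S=3\xi-3\sum E_j=3(K_Y+S).
\]
The fibration of Proposition \ref{p:pencil} is therefore given by the pencil $T^3=\lambda G$. It is isotrivial, and $m=1$.

\subsection*{Monic hypersurfaces}

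The normal models of \cite{CLM} come from normal surfaces
\[
  V:\ T^n+a_1T^{n-1}+\cdots+a_n=0\quad\text{in }\PP(1,1,1,b),\qquad\deg a_j=jb,
\]
through the substitution $T=wQ$, where $Q$ is a general ternary form of degree $b-1$. The resulting surface in $\PP^3$ has a point with tangent cone $Q^n=0$. For $n\geq2$ and $b\geq4$ this is a multiple curve of positive genus, so Corollary \ref{c:normal} need not apply in $\PP^3$.

However, $V$ misses the vertex of $\PP(1,1,1,b)$. It thus lies in a $\PP^1$-bundle over $\PP^2$, which has $b_3=0$, and the corollary applies there. So if the singular points of $V$ are admissible, the construction yields only abelian surfaces with a polarization of bounded degree, whatever $n$ and $b$ are.

\subsection*{Models with arbitrary singularities}

Every abelian surface is birational to a smooth surface in a rational threefold, as one sees by resolving a general projection to $\PP^3$. So the condition on the Gysin map cannot be dropped from Theorem \ref{th:main}. For an arbitrary model, normal or not, the theorem gives the following.

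\begin{cor}\label{c:centres}
Let $A$ be an abelian surface with no ample $L$ such that $\chi(L)\leq\delta_0$, or a very general one of type $(1,\delta)$, where $\delta>180$ or $\delta\geq13$ is prime. Let $S_0\subset\PP^3$ be any surface birational to $A$. Then every embedded resolution of $S_0$ by blowing-ups with smooth centres has among its centres a curve with a non-constant morphism to $A$.
\end{cor}

\begin{proof}
By Theorem \ref{th:main} the Gysin map is not zero. By (\ref{eq:h3}) it induces a non-zero morphism of Hodge structures $H^1(A,\QQ)\to H^1(C_j,\QQ)$ for some $j$. A multiple of this morphism comes from a non-zero homomorphism from the Jacobian of $C_j$ to $A$, and its restriction to $C_j$ is not constant.
\end{proof}

In particular, a very general surface of one of these types, being simple, has no model in $\PP^3$ that can be resolved by blowing up only points, rational curves and elliptic curves.

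\end{document}
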